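\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\SF}{\mathscr{F}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ov}{\overline}
\newcommand{\lf}{\log_{\SF}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Traces of logarithm lattices and the $p$-adic valuation of
anticyclotomic Hecke $L$-values at inert primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
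We give a short proof of the asymptotic formula of Burungale, Kobayashi and Ota
for the $p$-adic valuation of anticyclotomic Hecke $L$-values at an inert prime $p$.
It does not use Rubin's conjecture, a system of local points or a $p$-adic $L$-function.
These are replaced by an elementary trace identity for the logarithm of a Lubin--Tate
group, and the valuation of local resolvents is read off from a discriminant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Along a $\Z_p$-extension, the $p$-adic valuations of twisted $L$-values tend to obey
an exact formula. The usual explanation is a bounded $p$-adic $L$-function, whose
Iwasawa invariants govern the valuations once the interpolation factors are understood.
For a CM elliptic curve over the anticyclotomic tower at an inert prime, the
interpolation factors are not explicit. Rubin \cite{Ru} asked for their valuation in
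1987. Burungale, Kobayashi and Ota \cite{BKOd} determined it, building on their proof
\cite{BKO} of Rubin's conjecture on local units, and deduced an asymptotic formula for
the $L$-values.

In this paper we obtain their formula directly from elliptic units, by an elementary
argument at the finite layers of the tower.

Let $K$ be an imaginary quadratic field, $p\geq 5$ a prime inert in $K$, and $K_\infty$
the anticyclotomic $\Z_p$-extension. By an anticyclotomic character we mean a finite
order character of $\Gal(K_\infty/K)$. Fix embeddings of $\ov{\Q}$ into $\mathbb{C}$ and
$\ov{\Q}_p$, and normalize the valuation by $v_p(p)=1$. The CM period $\Omega$ is
that of a model with good reduction at $p$, as in \cite[\S5.1]{BKOd}
(cf.~\S\ref{ss:units}), and $W(\cdot)$ denotes the root number. For $n\geq 1$, put
\[
e_n=p^{n-1}(p-1),\qquad
q_n=\frac{1+(-1)^n}{2}+\sum_{\substack{1\leq k\leq n-1\\ k\equiv n-1 \bmod 2}}(p^k-p^{k-1}).
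\]
Thus $q_1=0$, $q_2=p$ and $q_{n+2}=q_n+e_{n+1}$.

\subsubsection*{Results}
We reprove the main theorem of \cite{BKOd}, which reads as follows.

\begin{thm}\label{thm:main}
Let $E/\Q$ be an elliptic curve of conductor $N$ with CM by $K$, and $\varphi_E$ its
Hecke character. Suppose that $p\nmid 6N$ is inert in $K$.
\begin{itemize}
\item[i)] There are integers $\lambda,\mu\geq 0$ such that
\begin{equation}\label{eq:main}
v_p\left(\frac{L(\varphi_E\chi,1)}{\Omega}\right)
=\mu-\frac{n+1}{2}+\frac{\lambda+q_n}{p^{n-1}(p-1)}
\end{equation}
whenever $n$ is sufficiently large, $(-1)^{n-1}=W(\varphi_E)$, and $\chi$ is an
anticyclotomic character of order $p^n$.
\item[ii)] If $p\nmid L(E_{/\Q},1)/\Omega$, then \eqref{eq:main} holds with
$\lambda=\mu=0$ for every odd $n$ and every $\chi$ of order $p^n$.
\end{itemize}
\end{thm}

The proof also covers the Hecke characters of $\Q$-curves treated in
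\cite[\S5]{BKOd} (cf.~Theorem~\ref{thm:general}).

\begin{remark}\leavevmode
\begin{itemize}
\item[\tiny{$\bullet$}] The proof in \cite{BKOd} combines Rubin's conjecture, the plus/minus
local points derived from it in \cite{BKOb}, Rubin's $p$-adic $L$-function, and a study of
local resolvents through ramification groups. The proof of the conjecture in \cite{BKO}
uses mod $p$ non-vanishing of Hecke $L$-values and formal CM points on modular curves.
A second proof \cite{BKNO} draws on the $p$-adic local Langlands correspondence.
\item[\tiny{$\bullet$}] Burungale, He, Kobayashi and Ota \cite{BHKO} go further and
determine $\mu$, using the Waldspurger formula and Ratner's theorem. We do not address the
value of $\mu$.
\item[\tiny{$\bullet$}] Apart from textbook facts on local fields and Lubin--Tate groups,
our proof quotes Wiles' reciprocity law, the relation between elliptic units and
$L$-values, and the root number and non-vanishing theorems of Greenberg and Rohrlich
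(cf.~Theorem~\ref{thm:input}). All of these also underlie \cite{BKOd}.
\end{itemize}
\end{remark}

\subsubsection*{About the proof}
Let $\Psi_n$ be the completion at $p$ of the $n$-th layer of $K_\infty$, with integer
ring $R_n$ and maximal ideal $\fm_n$. Let $M_n\subset\Psi_n$ be the image of $\fm_n$
under the logarithm of the formal group of $E$. Elliptic units give a linear form $z$ on
$\bigcup_n\Psi_n$ which is integral on every $M_n$, and whose Fourier coefficients
are the $L$-values. We show that any non-zero form of this kind, with the vanishing
dictated by the root numbers, satisfies \eqref{eq:main}. There are three steps.

First, $R_n/R_{n-1}$ is free of rank one over the discrete valuation ring
$R_0[\zeta_{p^n}]$. So the resolvents of a generator appear as factors of the discriminant
of $R_n$, and the conductor-discriminant formula shows that they have valuation $(n+1)/2$.
This is a short proof of \cite[Thm.~1.4]{BKOd} (cf.~Theorem~\ref{thm:resolvent}).

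Second, we prove the identity of lattices
\begin{equation}\label{eq:intro-trace}
\Tr_{n+2/n+1}M_{n+2}+M_{n-1}=M_n+pM_{n+1}\qquad(n\geq1).
\end{equation}
It takes the place of the trace relations between local points, and it holds in every
totally ramified $\Z_p$-extension of $\Psi_0$ (cf.~Theorem~\ref{thm:trace}).

Third, let $\gamma$ be a topological generator of the Galois group, and $d_n$ the least
$d$ such that $z$ vanishes modulo $p$ on $(\gamma-1)^dM_n$. Then \eqref{eq:intro-trace}
becomes the recursion
\[
d_n=\max(d_{n+2}-e_{n+2},\,d_{n-1}),
\]
and solving it gives the term $\lambda+q_n$ (cf.~Theorem~\ref{thm:local}).

Several ingredients are borrowed. The Frobenius congruence in Lemma~\ref{lem:ram}~iii) and
its use in Lemma~\ref{lem:log} follow \cite[Thm.~3.1 and Prop.~4.6]{BKOd}; we include the
proofs. The link between resolvents and discriminants is classical (cf.~\cite{Fro}).
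The identity \eqref{eq:intro-trace} is modelled on the trace relations for Kobayashi's
cyclotomic local points \cite{Ko}, and traces on formal groups in $\Z_p$-extensions were
studied earlier by Hazewinkel \cite{Ha}. The polynomials $\theta_x$ of \S\ref{s:forms}
are a form of Kurihara's pairing \cite{Ku}. Reading off $\lambda$-invariants from a trace
relation modulo $p$ is familiar from the cyclotomic theory (cf.~\cite{Ku,PR,Po,PW}).
What we add is the determinant argument of the first step, and the observation that a
relation between whole lattices is easy to prove and already sufficient.

\subsubsection*{Vistas}
An anticyclotomic theory at primes ramified in $K$ has been developed in
\cite{BKNO2}, and one may ask for an analogue of \eqref{eq:intro-trace} there. Our argument
does not apply as it stands, since its first step uses that $\Psi_0/\Q_p$ is unramified.

\section{The $p$-adic valuation of local resolvents}\label{s:resolvent}

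Here we compute the least valuation of a resolvent from the discriminant
(cf.~Theorem~\ref{thm:resolvent}).

\subsection{The set-up}
In Sections~\ref{s:resolvent}--\ref{s:forms}, $p$ is any odd prime, $\Phi$ is the unramified
quadratic extension of $\Q_p$ with integer ring $\CO$, and $\Psi_\infty/\Phi$ is any totally
ramified $\Z_p$-extension. Let $\gamma$ be a topological generator of
$\Gamma=\Gal(\Psi_\infty/\Phi)$. The $n$-th layer $\Psi_n$ has Galois group $\Gamma_n$, integer
ring $R_n$ and maximal ideal $\fm_n$, and $\Tr_{n/n-1}$ is the trace from $\Psi_n$ to
$\Psi_{n-1}$. For $x\in\Psi_n$ and a character $\chi$ of $\Gamma_n$, put
\[
\langle x|\chi\rangle=\langle x|\chi\rangle_n=\sum_{\sigma\in\Gamma_n}\chi(\sigma)\,\sigma x .
\]
Then $\langle\sigma^{-1}x|\chi\rangle=\chi(\sigma)\langle x|\chi\rangle$, and for
$x\in\Psi_{n-1}$ we have
\begin{equation}\label{eq:old}
\langle x|\chi\rangle_n=
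\begin{cases}
0&\text{if $\chi$ has order $p^n$},\\
p\,\langle x|\chi\rangle_{n-1}&\text{otherwise}.
\end{cases}
\end{equation}
Let $D_n$ be the valuation of the discriminant of $R_n/\CO$.

\subsubsection{Preliminaries}
\begin{lem}\label{lem:ram}
Let $n\geq1$.
\begin{itemize}
\item[i)] $D_n-D_{n-1}=(n+1)e_n$.
\item[ii)] $\Tr_{n/n-1}R_n=\Tr_{n/n-1}\fm_n=pR_{n-1}$.
\item[iii)] The sets $\{x^p\mid x\in\fm_n\}$ and $\fm_{n-1}$ have the same image in $R_n/pR_n$.
\end{itemize}
\end{lem}

\begin{proof}
i) The reciprocity map sends $1+p\CO$ onto $\Gamma$, and hence
$1+p^{k+1}\CO=(1+p\CO)^{p^k}$ onto $\Gamma^{p^k}$. So each of the $e_n$ characters of order
$p^n$ has conductor $p^{n+1}$. Now apply the conductor-discriminant formula.

ii) By i), $D_n=(n+1)p^n-1-\frac{p^n-1}{p-1}$. So the different of $\Psi_n/\Psi_{n-1}$ has
exponent $D_n-pD_{n-1}=p^n+p-2$. Therefore $\Tr_{n/n-1}\fm_n^j=\fm_{n-1}^r$ with
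$r=\lfloor(p^n+p-2+j)/p\rfloor$ (cf.~\cite[Ch.~V, \S3, Lem.~4]{Se}), and $r=p^{n-1}$ for $j=0,1$.

iii) Let $\varpi$ be a uniformizer of $R_n$, and $f=X^p+a_{p-1}X^{p-1}+\dots+a_0$ its
Eisenstein polynomial over $R_{n-1}$. As $f'(\varpi)$ generates the different, it lies in
$pR_n$. Since $1,\varpi,\dots,\varpi^{p-1}$ is an $R_{n-1}$-basis of $R_n$, it follows that
$p$ divides $a_1,\dots,a_{p-1}$. Thus $\varpi^p$ is congruent modulo $p$ to the uniformizer
$-a_0$ of $R_{n-1}$, and
\[
\Big(\sum_{i\geq1}c_i\varpi^i\Big)^p\equiv\sum_{i\geq1}c_i^p(-a_0)^i \pmod{pR_n}
\qquad(c_i\in\CO).
\]
The residue field being perfect, this proves the claim.
\end{proof}

\subsection{Main result}
\begin{thm}\label{thm:resolvent}
For a character $\chi$ of $\Gamma_n$ of order $p^n>1$, we have
\[
\min_{x\in R_n}v_p(\langle x|\chi\rangle)=\frac{n+1}{2},
\]
and every uniformizer of $R_n$ attains the minimum.
\end{thm}

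\begin{proof}
The $\CO$-module $R_n/R_{n-1}$ is free of rank $e_n$. It is killed by $\Tr_{n/n-1}$, which is
the $p^n$-th cyclotomic polynomial in $\gamma$. So it is a module over $\CO[\zeta_{p^n}]$, with
$\zeta_{p^n}$ acting as $\gamma$. This is a discrete valuation ring of $\CO$-rank $e_n$, so
the module is free of rank one. Any uniformizer $\alpha$ of $R_n$ generates it, because
$(\gamma-1)R_n+R_{n-1}\subset\CO+\fm_n^2$ does not contain $\alpha$.

By \eqref{eq:old}, the minimum is therefore $w:=v_p(\langle\alpha|\chi\rangle)$. The characters
of order $p^n$ are conjugate over $\Phi$, and $\tau\in\Gal(\ov{\Q}_p/\Phi)$ sends
$\langle\alpha|\chi\rangle$ to $\langle\tau\alpha|\tau\circ\chi\rangle$, which is a root of unity
times $\langle\alpha|\tau\circ\chi\rangle$. So $w$ is the same for all $\chi$ of order $p^n$.

Consider the matrix $B_n=(\langle b|\psi\rangle_n)_{b,\psi}$, where $b$ runs over an $\CO$-basis
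of $R_n$ and $\psi$ over all characters of $\Gamma_n$. It is the product of
$(\sigma b)_{b,\sigma}$ and the character table $(\psi(\sigma))_{\sigma,\psi}$, so
\[
2v_p(\det B_n)=D_n+np^n .
\]
Take the basis consisting of a basis of $R_{n-1}$ and the $\gamma^{-i}\alpha$ for $0\leq i<e_n$.
By \eqref{eq:old}, $B_n$ is then block triangular. Its diagonal blocks are $pB_{n-1}$ and
$(\chi(\gamma)^i\langle\alpha|\chi\rangle)_{i,\chi}$, with $\chi$ running over the characters of
order $p^n$. The square of the Vandermonde determinant $\det(\chi(\gamma)^i)$ is the
discriminant of the $p^n$-th cyclotomic polynomial, which has valuation $ne_n-p^{n-1}$. Hence
\[
D_n+np^n=\big(2p^{n-1}+D_{n-1}+(n-1)p^{n-1}\big)+\big(ne_n-p^{n-1}+2e_nw\big).
\]
That is, $2e_nw=D_n-D_{n-1}$, and Lemma~\ref{lem:ram}~i) gives $w=(n+1)/2$.
\end{proof}

\section{Logarithm lattices and the trace}\label{s:trace}

This section establishes the identity \eqref{eq:intro-trace}.

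Let $\SF$ be the Lubin--Tate group over $\CO$ for the uniformizer $\pi=-p$, in the
coordinate for which
\[
\lf(X)=\sum_{i\geq0}\frac{X^{p^{2i}}}{(-p)^i}
\]
(cf.~\cite{Ho}). Put $M_n=\lf(\fm_n)$. Since $\lf$ is an equivariant homomorphism on the
$\CO$-module $\SF(\fm_n)$, the set $M_n$ is an $\CO[\Gamma_n]$-submodule of $\Psi_n$. Clearly
$M_n\subset M_{n+1}$.

\begin{thm}\label{thm:trace}
We have $\Tr_{1/0}M_1=M_0=p\CO$, and for $n\geq1$,
\[
\Tr_{n+2/n+1}M_{n+2}+M_{n-1}=M_n+pM_{n+1}.
\]
\end{thm}

The proof compares $M_n$ with $R_n$. Recall that $a\equiv b \bmod pR_n$ implies
$a^{p^j}\equiv b^{p^j}\bmod p^{j+1}R_n$, for $a,b\in\fm_n$. In particular, it implies
$\lf(a)\equiv\lf(b)\bmod pR_n$.

\begin{lem}\label{lem:log}
We have $M_0=\fm_0$, $M_1=\fm_1$, and $M_n+\Psi_{n-1}=R_n+\Psi_{n-1}$ for all $n\geq1$.
\end{lem}

\begin{proof}
If $n\leq 1$ and $x\in\fm_n$, then $v_p(x)\geq 1/p$ and so $\lf(x)\equiv x\bmod p\fm_n$. Hence
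$M_n=\fm_n$ by Nakayama's lemma.

Now let $n\geq1$ and $x\in\fm_n$. By Lemma~\ref{lem:ram}~iii), $x^p\equiv y\bmod pR_n$ for some
$y\in\fm_{n-1}$. Then $x^{p^{2i}}\equiv y^{p^{2i-1}}\bmod p^{2i}R_n$ for $i\geq1$, and so
\[
\lf(x)\equiv x-p^{-1}\lf(y^p)\pmod{pR_n},\qquad\text{where } \lf(y^p)\in\Psi_{n-1}.
\]
As $R_n=\CO+\fm_n$, the image of $M_n$ in $\Psi_n/\Psi_{n-1}$ is thus a submodule of
$R_n/R_{n-1}$ which generates it modulo $p$. Apply Nakayama's lemma again.
\end{proof}

\begin{lem}\label{lem:three}
Put $M_{-1}=M_0$. Then for $n\geq1$,
\[
pM_n+pR_n=M_{n-2}+pR_n=M_{n-2}+pM_n .
\]
\end{lem}

\begin{proof}
For $n=1$, both sides of the first equality are $pR_1$. For $n\geq2$, we use
\[
p\lf(x)=px-\lf(x^{p^2}).
\]
As $x$ runs over $\fm_n$, the class of $x^{p^2}$ modulo $pR_n$ runs over the image of
$\fm_{n-2}$, by Lemma~\ref{lem:ram}~iii) applied twice. This gives the first equality.

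For the second, it remains to show that $pR_n\subset M_{n-2}+pM_n$. By Lemma~\ref{lem:log}, any
$r\in R_n$ is of the form $u+s$ with $u\in M_n$ and $s\in\Psi_{n-1}$. By the first equality,
\[
ps=pr-pu\in(M_{n-2}+pR_n)\cap\Psi_{n-1}=M_{n-2}+pR_{n-1}.
\]
So $pR_n\subset M_{n-2}+pM_n+pR_{n-1}$. Since $pR_0=M_0$, induction on $n$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
The first assertion follows from Lemmas~\ref{lem:ram}~ii) and~\ref{lem:log}.

Write $\Tr=\Tr_{n+2/n+1}$. The operator $\Tr-p$ kills $\Psi_{n+1}$, and it maps $R_{n+2}$ into
$pR_{n+2}$ by Lemma~\ref{lem:ram}~ii). By Lemma~\ref{lem:log}, it also maps $M_{n+2}$ into
$pR_{n+2}$. So Lemma~\ref{lem:three} gives
\[
\Tr M_{n+2}+pR_{n+2}=pM_{n+2}+pR_{n+2}=M_n+pR_{n+2}.
\]
Intersecting with $\Psi_{n+1}$, we get $\Tr M_{n+2}+pR_{n+1}=M_n+pR_{n+1}$. Add $M_{n-1}$ to both
sides. By Lemma~\ref{lem:three}, we may then replace $pR_{n+1}$ by $pM_{n+1}$:
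\[
\Tr M_{n+2}+M_{n-1}+pM_{n+1}=M_n+pM_{n+1}.
\]
Finally, $pM_{n+1}=\Tr M_{n+1}\subset\Tr M_{n+2}$.
\end{proof}

\section{The valuation of Fourier coefficients}\label{s:forms}

We prove the asymptotic formula for linear forms which are integral on the lattices $M_n$
(cf.~Theorem~\ref{thm:local}).

\subsection{The set-up}
Let $A\subset\ov{\Q}_p$ be the integer ring of a finite unramified extension of $\Phi$. (For
Theorem~\ref{thm:main}, $A=\CO$ suffices.) An \emph{integral form} is a $\Phi$-linear map
$z:\Psi_\infty\to\ov{\Q}_p$ such that $z(M_n)\subset A$ for all $n$.

The elements of $\Gamma_n$ are a $\ov{\Q}_p$-basis of $\Hom_\Phi(\Psi_n,\ov{\Q}_p)$, and hence so
are the maps $\langle\,\cdot\,|\chi^{-1}\rangle_n$. So there are unique $z_\chi\in\ov{\Q}_p$,
indexed by the characters of $\Gamma_n$, such that
\begin{equation}\label{eq:fourier}
z(x)=p^{-n}\sum_{\chi}z_\chi\langle x|\chi^{-1}\rangle_n\qquad(x\in\Psi_n).
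\end{equation}
By \eqref{eq:old}, the Fourier coefficient $z_\chi$ is independent of $n$.

Give the trivial character the sign $+1$, and a character of order $p^n>1$ the sign
$(-1)^{n-1}$. Note that $q_n$ is the number of characters of $\Gamma_n$ of sign $(-1)^n$.

\subsection{Main result}
\begin{thm}\label{thm:local}
Let $\varepsilon=\pm1$, and let $z$ be a non-zero integral form such that $z_\chi=0$ for all
$\chi$ of sign $-\varepsilon$.
\begin{itemize}
\item[i)] There are integers $\lambda,\mu\geq0$ such that
\begin{equation}\label{eq:local}
v_p(z_\chi)=\mu-\frac{n+1}{2}+\frac{\lambda+q_n}{e_n}
\end{equation}
for all sufficiently large $n$ with $(-1)^{n-1}=\varepsilon$ and all $\chi$ of order $p^n$.
\item[ii)] If $z(p)\in A^\times$, then \eqref{eq:local} holds with $\lambda=\mu=0$ for all odd $n$.
\end{itemize}
\end{thm}

The next two lemmas hold for any integral form $z$. For a $\Gamma$-stable submodule
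$X\subset M_n$, let $d(X)$ be the least $d\geq0$ such that
\[
z\big((\gamma-1)^dX\big)\subset pA,
\]
and put $d_n=d(M_n)$. Since $(\gamma-1)^{p^n}\equiv\gamma^{p^n}-1\bmod p$, we have
$d_n\leq p^n$.

\begin{lem}\label{lem:recursion}
We have $d_0=\max(d_1-e_1,0)$, and $d_n=\max(d_{n+2}-e_{n+2},\,d_{n-1})$ for $n\geq1$.
\end{lem}

\begin{proof}
Clearly $d(X+Y)=\max(d(X),d(Y))$ and $d(pM_n)=0$. Since
$\Tr_{n/n-1}\equiv(\gamma-1)^{e_n}\bmod p\Z[\Gamma_n]$, we also have
$d(\Tr_{n/n-1}M_n)=\max(d_n-e_n,0)$. Now apply $d(\cdot)$ to the identities of
Theorem~\ref{thm:trace}.
\end{proof}

\begin{lem}\label{lem:value}
Let $n\geq1$, and suppose that $d_n>0$.
\begin{itemize}
\item[i)] At most $p^n-d_n$ characters $\chi$ of $\Gamma_n$ satisfy $z_\chi=0$.
\item[ii)] If $d_n>p^{n-1}$ and $\chi$ has order $p^n$, then
$\displaystyle v_p(z_\chi)=\frac{p^n-d_n}{e_n}-\frac{n+1}{2}$.
\end{itemize}
\end{lem}

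\begin{proof}
For $x\in M_n$, put
\[
\theta_x(T)=\sum_{i=0}^{p^n-1}z(\gamma^{-i}x)(1+T)^i\in A[T].
\]
By \eqref{eq:fourier} and the orthogonality of characters,
\begin{equation}\label{eq:theta}
\theta_x(\chi(\gamma)-1)=z_\chi\,\langle x|\chi^{-1}\rangle
\end{equation}
for every character $\chi$ of $\Gamma_n$. Modulo $(p,T^{p^n})$ we have
$\theta_{(\gamma-1)x}\equiv T\theta_x$, and $\theta_x\equiv0$ if and only if $z(\gamma^ix)\in pA$
for all $i$. So $d_n$ is the least $d$ such that $T^d\theta_x\equiv0$ for all $x\in M_n$. As
$d_n>0$, this means that
\begin{equation}\label{eq:order}
p^n-d_n=\min_{x\in M_n}\ord_{T}(\theta_x\bmod p).
\end{equation}

i) Let $x$ attain this minimum. By Weierstrass preparation, $\theta_x$ has exactly $p^n-d_n$
zeros in the open unit disc, counted with multiplicity. By \eqref{eq:theta}, these include
$\chi(\gamma)-1$ whenever $z_\chi=0$.

ii) Take the least valuation of each side of \eqref{eq:theta} as $x$ runs over $M_n$. On the left
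it is $(p^n-d_n)/e_n$ by \eqref{eq:order}, since $v_p(\chi(\gamma)-1)=1/e_n$ and $p^n-d_n<e_n$.
On the right, $M_n$ may be replaced by $R_n$ in view of Lemma~\ref{lem:log} and \eqref{eq:old}.
So it is $v_p(z_\chi)+(n+1)/2$ by Theorem~\ref{thm:resolvent}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
i) The lattices $M_n$ span $\Psi_\infty$ by Lemma~\ref{lem:log}. So the values of $z$ on them
generate an ideal $p^\mu A$ with $\mu\geq0$. Replacing $z$ by $p^{-\mu}z$, we may assume that
$\mu=0$. Then there is a least $m\geq1$ with $d_m>0$. We have $d_m>d_{m-1}$: this is clear
unless $m=1$ and $d_0=1$, and in that case $d_1=p$ by Lemma~\ref{lem:recursion}.

If $n\geq1$ and $d_n>d_{n-1}$, then Lemma~\ref{lem:recursion} forces
\begin{equation}\label{eq:step}
d_{n+2}=d_n+e_{n+2}>p^{n+1}\geq d_{n+1}.
\end{equation}
By induction, \eqref{eq:step} holds for all $n\in S:=\{m,m+2,m+4,\dots\}$. It gives
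$p^{n+2}-d_{n+2}=(p^n-d_n)+e_{n+1}$, which is the recursion satisfied by $q_n$. So the integer
\[
\lambda:=p^n-d_n-q_n
\]
is independent of $n\in S$. By Lemma~\ref{lem:value}~ii), the formula \eqref{eq:local} holds for
every $n\in S$ with $d_n>p^{n-1}$. By \eqref{eq:step}, this includes every $n\in S$ with $n>m$.

In particular $z_\chi\neq0$ for $\chi$ of order $p^{m+2}$, and hence $(-1)^{m-1}=\varepsilon$.
Thus $S$ contains all large $n$ with $(-1)^{n-1}=\varepsilon$. Moreover, $z_\chi=0$ for the $q_m$
characters of $\Gamma_m$ of sign $(-1)^m=-\varepsilon$. So $\lambda\geq0$ by
Lemma~\ref{lem:value}~i).

ii) As $p\in M_0$, we have $\mu=0$ and $d_0=1$. Hence $m=1$, $d_1=p$ and $\lambda=0$. Since
$d_1>1$, the formula holds for $n=1$ as well.
\end{proof}

\section{The $p$-adic valuation of Hecke $L$-values}\label{s:global}

It remains to apply Theorem~\ref{thm:local} to the form defined by elliptic units
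(cf.~Theorem~\ref{thm:general}).

\subsection{Elliptic units}\label{ss:units}
We work in the setting of \cite[\S5.1]{BKOd}. Let $K$ be an imaginary quadratic field with
Hilbert class field $H$, and $p\nmid 6h_K$ a prime inert in $K$. Let $\varphi$ be a self-dual
Hecke character of $K$ of infinity type $(1,0)$ and conductor prime to $p$, such that
$\varphi\circ N_{H/K}$ is the Hecke character of a $\Q$-curve over $H$ with CM by $\CO_K$.
Choose a Weierstrass model which is smooth at the prime determined by
$\ov{\Q}\hookrightarrow\ov{\Q}_p$. After conjugating the curve, its period lattice is of the form
$\CO_K\Omega$.

Let $A$ be the integer ring of the field generated over $\Phi$ by the values $\varphi(\fa)$, for
$\fa$ prime to $p$ and to the conductor. This field is unramified, because
$\varphi(\fa)^{h_K}\in\CO^\times$ and $p\nmid h_K$.

The prime $p$ is totally ramified in $K_\infty/K$. From now on $\Psi_\infty$ is the resulting
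anticyclotomic $\Z_p$-extension of $\Phi=K_p$, so that $\Gamma=\Gal(K_\infty/K)$. We have
$\Psi_n\subset\Phi_n:=\Phi(\SF[\pi^{n+1}])$. Let $U_\infty$ be the inverse limit under the norm
of the groups of principal units of the fields $\Phi_n$. Fix a generator $(t_n)_n$ of the Tate
module $T_\pi\SF$, with $t_n\in\SF[\pi^{n+1}]$. For $u=(u_n)_n\in U_\infty$, let
$f\in\CO[\![X]\!]^\times$ be the Coleman series, so that $f(t_n)=u_n$, and put
\[
\delta(u)=\frac{f'(0)}{f(0)},\qquad
\delta_n(u)=\frac{f'(t_n)}{\lf'(t_n)f(t_n)},\qquad
\delta_\chi(u)=\frac{1}{\pi^{n+1}}\sum_{\sigma\in\Gal(\Phi_n/\Phi)}\chi(\sigma)\,\sigma\delta_n(u)
\]
for $\chi$ a character of $\Gamma_n$. Coleman's relation
$f([\pi]X)=\prod_{t\in\SF[\pi]}f(X+_{\SF}t)$ gives
\[
\Tr_{\Phi_{n+1}/\Phi_n}\delta_{n+1}(u)=\pi\delta_n(u),\qquad
\Tr_{\Phi_0/\Phi}\delta_0(u)=(\pi-1)\delta(u).
\]
So a $\Phi$-linear form $z^u$ on $\Psi_\infty$ is well defined by
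\[
z^u(x)=\pi^{-n-1}\Tr_{\Phi_n/\Phi}(\delta_n(u)\,x)\qquad(x\in\Psi_n).
\]
Since $\sigma x=p^{-n}\sum_\chi\chi(\sigma)\langle x|\chi^{-1}\rangle$ and $\pi=-p$, we have
\begin{equation}\label{eq:zu}
z^u_\chi=\delta_\chi(u),\qquad z^u(p)=(p+1)\delta(u).
\end{equation}
Extend $\delta$, $\delta_\chi$ and $u\mapsto z^u$ to $U_\infty\otimes_{\Z_p}A$ by $A$-linearity.
The classical results that we need are these.

\begin{thm}\label{thm:input}\leavevmode
\begin{itemize}
\item[a)] \textup{(Wiles)} For $u\in U_\infty$ and $y$ in the maximal ideal of $\Phi_n$, we have
$\pi^{-n-1}\Tr_{\Phi_n/\Phi}(\delta_n(u)\lf(y))\in\CO$.
\item[b)] \textup{(Coates--Wiles, Rubin)} Elliptic units yield an element
$\xi\in U_\infty\otimes_{\Z_p}A$ such that
\[
\delta(\xi)=\frac{L(\ov{\varphi},1)}{\Omega},\qquad
\delta_\chi(\xi)=\frac{L(\ov{\varphi\chi},1)}{\Omega}
\]
for all non-trivial anticyclotomic characters $\chi$.
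\item[c)] \textup{(Greenberg, Rohrlich)} If $\chi$ has order $p^n>1$, then
$W(\varphi\chi)=(-1)^{n-1}W(\varphi)$. Moreover, $L(\varphi\chi,1)\neq0$ for all but finitely
many $\chi$ with $W(\varphi\chi)=+1$.
\end{itemize}
\end{thm}

Part a) is contained in the explicit reciprocity law \cite{Wi} (cf.~\cite[Thm.~I.4.2]{dS}).
For b), see \cite[\S3]{Ru}, and also \cite[\S2]{YZ}; it is independent of Rubin's conjecture.
(There $U_\infty$ is twisted by the dual of $T_\pi\SF$, which we have trivialized by $(t_n)_n$.)
For c), see \cite{Gr} and \cite{Ro}, and also \cite{Ji} for general class number. Of the
non-vanishing we only use that a single $L$-value is non-zero.

\subsection{Main result}
\begin{thm}\label{thm:general}
For $\varphi$, $p$ and $\Omega$ as above, there are integers $\lambda,\mu\geq0$ such that
\[
v_p\left(\frac{L(\varphi\chi,1)}{\Omega}\right)=\mu-\frac{n+1}{2}+\frac{\lambda+q_n}{p^{n-1}(p-1)}
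\]
for all sufficiently large $n$ with $(-1)^{n-1}=W(\varphi)$ and all anticyclotomic $\chi$ of
order $p^n$. If $p\nmid L(\varphi,1)/\Omega$, then the formula holds with $\lambda=\mu=0$ for all
odd $n$.
\end{thm}

\begin{proof}
Put $z=z^\xi$ and $\varepsilon=W(\varphi)$. By Theorem~\ref{thm:input}~a), $z$ is an integral
form. Self-duality gives $\ov{\varphi\chi}(\fa)=\varphi\chi(\ov{\fa})$, and so
$L(\ov{\varphi\chi},s)=L(\varphi\chi,s)$. Hence, by \eqref{eq:zu} and part b),
\[
z_\chi=\frac{L(\varphi\chi,1)}{\Omega}\quad(\chi\neq\mathbf{1}),\qquad
p\,z_{\mathbf{1}}=z(p)=(p+1)\frac{L(\varphi,1)}{\Omega}.
\]
By part c), $z\neq0$. Also by c), every $\chi$ of sign $-\varepsilon$ has $W(\varphi\chi)=-1$,
and so $z_\chi=0$. Finally, $z(p)\in A^\times$ if $p\nmid L(\varphi,1)/\Omega$. Both assertions
now follow from Theorem~\ref{thm:local}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
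Here $h_K=1$, and $E$ is isogenous over $\Q$ to a curve with CM by $\CO_K$. So
Theorem~\ref{thm:general} applies to $\varphi=\varphi_E$, and $L(\varphi_E,s)=L(E_{/\Q},s)$.
\end{proof}

\subsection{Generalized Gauss sums}
This complement is not used above. It shows that, together with Rubin's conjecture, the same
argument recovers \cite[Thm.~4.5]{BKOd}.

Take $A=\CO$ and put $\Lambda=\CO[\![\Gamma]\!]$. Let $V_\infty^*$ be Rubin's module, consisting of
the $\Gal(\bigcup_n\Phi_n/\Psi_\infty)$-coinvariants of the twisted local units. The Kummer
pairing is perfect (cf.~\cite[\S5]{Ru}, \cite[\S3]{YZ}), which means that $u\mapsto z^u$
identifies $V_\infty^*$ with the $\Lambda$-module of integral forms. Let $V_\infty^{*,\pm}$ be the
submodule on which $\delta_\chi$ vanishes for all $\chi$ of sign $\mp1$. Rubin's conjecture,
proved in \cite{BKO}, states that $V_\infty^*=V_\infty^{*,+}\oplus V_\infty^{*,-}$. Each summand
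is free of rank one (cf.~\cite[Prop.~8.1]{Ru}); let $v_\pm$ be a generator.

\begin{cor}
If $\chi$ has order $p^n>1$ and $\varepsilon=(-1)^{n-1}$, then
$v_p(\delta_\chi(v_\varepsilon))=-\frac{n+1}{2}+\frac{q_n}{e_n}$.
\end{cor}

\begin{proof}
Let $z^\pm$ be the form attached to $v_\pm$. As $p^2-1\nmid p^n$, the group $\SF(\fm_n)$ is
torsion-free. So $\lf$ is injective on it, and $M_n\cap\Psi_{n-1}=M_{n-1}$. By
Lemma~\ref{lem:log}, $M_n/M_{n-1}\cong R_n/R_{n-1}\cong\CO[\zeta_{p^n}]$. Therefore every
$\CO$-linear map $M_n\to\CO$ extends to an integral form, that is, to an element of
$\Lambda z^++\Lambda z^-$.

The form $z^-$ vanishes on $\Psi_1$. So $z^+(p)$ is a unit, and Theorem~\ref{thm:local}~ii)
settles the case of odd $n$.

Since $M_2/M_1\cong\CO[\zeta_{p^2}]$, some integral form has $d_2\geq e_2$. The form $z^+$ kills
$(\gamma^p-1)\Psi_2$, so it has $d_2\leq p<e_2$. Hence $z^-$ has $d_2\geq e_2>p$. In the proof of
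Theorem~\ref{thm:local} for $z^-$, we thus have $\mu=0$, $m=2$ and
$0\leq\lambda=p^2-d_2-p\leq0$, and \eqref{eq:local} holds for all even $n\geq2$.
\end{proof}

\end{document}
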